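\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pto}{\stackrel{p}{\rightarrow}}

\title{An elementary proof of the oracle property of\\ coordinate-independent sparse estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coordinate-independent sparse estimation (CISE) performs sufficient dimension reduction and variable selection together by adding a row penalty to a generalized eigenvalue problem. Chen, Zou and Cook (2010) proved that it has the oracle property, using expansions and a Lagrange multiplier rule on the Stiefel manifold. In this paper, the same theorems are derived from two short matrix inequalities, with no differential geometry and no additional assumptions. The sum of the two inequalities shows that the penalized objective grows quadratically away from any root-$n$ consistent local minimizer, over the whole constraint set. Such a minimizer is therefore the unique global one with probability tending to one, and its distance from the oracle estimator can be read off directly. The exact oracle property for sliced average variance estimation and directional regression follows from one Schur complement identity, and needs no lower bound on the penalty parameters of the relevant predictors.
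\end{abstract}

\section{Introduction}

Let $y$ be a scalar response and let $x=(x_1,\ldots,x_p)^T$ be a vector of predictors. Sufficient dimension reduction (SDR) looks for a $p\times d$ matrix $\eta$, with $d$ as small as possible, such that $y$ and $x$ are independent given $\eta^Tx$. The span of $\eta$ is the central subspace [Cook (1998)]. A group of predictors can be discarded exactly when the corresponding rows of $\eta$ vanish [Cook (2004)].

Familiar estimators of this subspace include sliced inverse regression [SIR; Li (1991)], sliced average variance estimation [SAVE; Cook and Weisberg (1991)], directional regression [DR; Li and Wang (2007)] and principal fitted components [PFC; Cook (2007)]. Like principal component analysis (PCA), each solves a generalized eigenvalue problem, a fact that Li (2007) used to construct sparse versions. Chen, Zou and Cook (2010), hereafter CZC, penalized the Euclidean norms of the rows of the basis matrix and called the result coordinate-independent sparse estimation (CISE). Their main result is an oracle property in the sense of Fan and Li (2001). Zou and Chen (2012) went on to study the tuning of CISE by BIC. Oracle properties of other sparse subspace estimators were obtained by Gu, Wang and Liu (2014) and Zhu and Su (2020), among others.

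The proof of CZC, the only one we know for their theorems, has four stages. Existence comes from the second-order expansion of the projection onto the Stiefel manifold [Manton (2002)]. Sparsity comes from the global Lagrange multiplier rule of Rapcs\'ak (1997), followed by an induction that removes one predictor at a time. A second manifold expansion compares CISE with the oracle. Finally, the DR kernel is split into six matrices, which are decomposed further and bounded separately.

In this article, the first three stages are replaced by two inequalities, each proved in a few lines, and the fourth by the formula for a partitioned inverse. No result of CZC is used. The argument also gives more: global optimality and uniqueness, an explicit bound on the distance to the oracle, and the removal of one condition on the tuning parameters.

The ingredients have antecedents. Our first inequality is a version of the curvature lemma of Vu and Lei (2013, Lemma 4.2), centered at an approximate eigenspace instead of an exact one. The second is a first-order optimality condition along the polar retraction [Absil, Mahony and Sepulchre (2008)]. Combining curvature with a first-order condition is the method by which Loh and Wainwright (2015) and Elsener and van de Geer (2019) control stationary points of nonconvex problems. Obtaining exact zeros by playing the penalty against the gradient goes back to Fan and Li (2001). The Schur complement step condenses the projection argument of CZC, and related identities underlie the trace tests of Yu, Dong and Zhu (2016). Our contribution is to put these ideas in a form in which they fit together on the CISE constraint set.

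Section~\ref{sec21} defines the estimator, Section~\ref{sec22} explains the two inequalities and Section~\ref{sec23} states the theorems. Section~\ref{sec3} contains some closing remarks. All proofs are in the Appendix.

\section{Theory and methodology}

\subsection{Coordinate-independent sparse estimation}\label{sec21}

The dimensions $d\le q<p$ are fixed, and the relevant predictors are taken to be $x_1,\ldots,x_q$. For a vector or a $p\times d$ matrix, the subscripts $(q)$ and $(p-q)$ select the first $q$ and the last $p-q$ rows. For a $p\times p$ matrix, $(q)$ selects the leading $q\times q$ block. We write $\langle A,B\rangle=\tr(A^TB)$, $\|A\|=\langle A,A\rangle^{1/2}$, and $\|A\|_{\op}$ for the largest singular value. Subspaces are compared by
\[
D(U,V)=\|P_U-P_V\|_{\op},\qquad P_V=V(V^TV)^{-1}V^T .
\]

An SDR method supplies symmetric $p\times p$ matrices $M_n$ and $N_n\succ0$, which estimate $M$ and $N\succ0$. For PCA, $N_n=I_p$. For the other four methods, $N_n$ is the sample covariance matrix $\Sigma_n$ of $x$. Call a $p\times d$ matrix $V$ \emph{feasible} if $V^TN_nV=I_d$. CISE minimizes, over feasible $V$ with rows $v_1^T,\ldots,v_p^T$, the function
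\begin{equation}\label{obj}
Q(V)=f(V)+\rho(V),\qquad f(V)=-\tr(V^TM_nV),\qquad \rho(V)=\sum_{j=1}^p\theta_j\|v_j\| .
\end{equation}
The penalty parameters $\theta_j\ge0$ may depend on the data. Put
\[
a_n=\max_{j\le q}\theta_j,\qquad b_n=\min_{j>q}\theta_j .
\]

Let $\lambda_1\ge\cdots\ge\lambda_p$ be the eigenvalues of $G=N^{-1/2}MN^{-1/2}$, and let $V_0$ maximize $\tr(V^TMV)$ subject to $V^TNV=I_d$. When $\lambda_d>\lambda_{d+1}$, the columns of $N^{1/2}V_0$ are an orthonormal basis of the leading $d$-dimensional eigenspace of $G$. The two assumptions below are those of CZC.

\begin{assumption}\label{A1}
$V_{0(p-q)}=0$.
\end{assumption}

\begin{assumption}\label{A2}
$M_n=M+O_p(n^{-1/2})$ and $N_n=N+O_p(n^{-1/2})$.
\end{assumption}

\subsection{Motivation: Two inequalities}\label{sec22}

For feasible $V$, define
\begin{equation}\label{res}
\Lambda=V^TM_nV,\qquad R=M_nV-N_nV\Lambda .
\end{equation}
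The residual $R$ measures how far $V$ is from solving the generalized eigenvalue problem. Suppose that $V$ is close to $V_0$, and let $U$ be any other feasible matrix, with its basis suitably rotated. Lemma~\ref{L1} in the Appendix turns the gap $\lambda_d>\lambda_{d+1}$ into
\[
f(U)-f(V)\ \ge\ c\|U-V\|^2-2\langle R,U-V\rangle .
\]
If $V$ is also a local minimizer of $Q$, Lemma~\ref{L2} gives
\[
\rho(U)-\rho(V)\ \ge\ 2\langle R,U-V\rangle-C\rho(V)\|U-V\|^2 .
\]
The residual cancels when these are added. So $Q$ grows quadratically away from $V$ as soon as $\rho(V)$ is small, and any feasible matrix with nearly the same value of $Q$ must be close to $V$. The oracle estimators are such matrices. The first inequality alone gives consistency, and Lemma~\ref{L2}, applied in the direction that erases the irrelevant rows, gives sparsity.

\subsection{Oracle property}\label{sec23}

Theorems~\ref{T1}--\ref{T3} contain the theorems of CZC with the same numbers. Since the feasible set is compact, $Q$ has a global minimizer, which is in particular a local one.

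\begin{theorem}\label{T1}
Suppose that Assumptions~\ref{A1} and~\ref{A2} hold, $\lambda_d>\lambda_{d+1}$ and $\sqrt n\,a_n\pto0$. Then any global minimizer $\tilde V_n$ of $Q$ satisfies $D(\tilde V_n,V_0)=O_p(n^{-1/2})$.
\end{theorem}

For a symmetric $q\times q$ matrix $K$, let $\widehat V(K)$ denote any $q\times d$ maximizer of $\tr(V^TKV)$ subject to $V^TN_{n(q)}V=I_d$. Put $\widehat V_{n(O)}=\widehat V(M_{n(q)})$.

\begin{theorem}\label{T2}
In addition to the conditions of Theorem~\ref{T1}, suppose that $\sqrt n\,b_n\pto\infty$. Let $\tilde V_n$ be any sequence of local minimizers of $Q$ with $D(\tilde V_n,V_0)=O_p(n^{-1/2})$. There is a constant $C$ such that, with probability tending to one:
\begin{enumerate}
\item[(i)] $\tilde V_{n(p-q)}=0$, and each row that is nonzero in $V_0$ is nonzero in $\tilde V_n$;
\item[(ii)] for every symmetric $K$,
\[
D\bigl(\tilde V_{n(q)},\widehat V(K)\bigr)\le C\bigl(a_n+\|K-M_{n(q)}\|\bigr);
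\]
\item[(iii)] $\tilde V_n$ is the unique global minimizer of $Q$, up to right multiplication by an orthogonal matrix.
\end{enumerate}
In particular, $\sqrt n\,D(\tilde V_{n(q)},\widehat V_{n(O)})=o_p(1)$.
\end{theorem}

The reduced problem that defines $\widehat V_{n(O)}$ is penalized in the statement of CZC's Theorem 2 and unpenalized in its proof. Both readings are covered here. The penalized reduced problem is (\ref{obj}) restricted to $V_{(p-q)}=0$. By (i) and (iii), its minimizer is at distance zero from $\tilde V_{n(q)}$ with probability tending to one.

The exact oracle estimator $\dot V_{n(O)}$ is obtained by applying the SDR method to $x_{(q)}$ alone. Let $M_{n(O)}$ be the kernel so computed. For all five methods the accompanying constraint matrix is $N_{n(q)}$, so $\dot V_{n(O)}=\widehat V(M_{n(O)})$. For PCA, SIR and PFC, the kernel is the sample covariance matrix of $x$, of its slice means, or of its least squares fit on given functions of $y$. Its $(i,j)$ entry involves only $x_i$, $x_j$ and $y$, and hence $M_{n(O)}=M_{n(q)}$.

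For SAVE and DR, we work in the setting of CZC's Proposition 3. The range of $y$ is cut into finitely many fixed slices of positive probability, and the sample moments of order at most two, overall and within slices, are root-$n$ consistent. A basis $\eta$ of the central subspace has $\eta_{(p-q)}=0$. The \emph{linearity condition} says that $E(x\mid\eta^Tx)$ is affine in $\eta^Tx$, and the \emph{constant variance condition} says that $\var(x\mid\eta^Tx)$ is nonrandom.

\begin{proposition}\label{P1}
Under the linearity and constant variance conditions, SAVE and DR satisfy $M_{n(O)}-M_{n(q)}=O_p(n^{-1})$.
\end{proposition}

\begin{theorem}\label{T3}
Let the method be PCA, SIR, PFC, SAVE or DR. Assume the conditions of Theorem~\ref{T2} and, for the last two methods, those of Proposition~\ref{P1}. Then $\tilde V_n$ is selection consistent, in the sense of Theorem~\ref{T2}(i), and
\[
\sqrt n\,D(\tilde V_{n(q)},\dot V_{n(O)})=o_p(1).
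\]
Consequently, $\sqrt n\,D(\tilde V_{n(q)},V_{0(q)})$ and $\sqrt n\,D(\dot V_{n(O)},V_{0(q)})$ differ by $o_p(1)$ and have the same asymptotic distribution.
\end{theorem}

When $V_0$ spans the central subspace, its nonzero rows are those of the relevant predictors, so exactly these predictors are selected. CZC also assume $(na_n)^{-1}=O_p(1)$ in their Theorem 3. That condition is not needed.

\section{Discussion}\label{sec3}

Mere consistency can replace root-$n$ consistency in Theorem~\ref{T2}. If $D(\tilde V_n,V_0)=o_p(1)$, the argument for (F2) below gives $\tilde V_n=V_0+o_p(1)$ after rotation. Then (\ref{sparse}) still holds, and it shows that $\rho(\tilde V_n)=o_p(1)$. This is all that (\ref{growth}) requires. Hence $\tilde V_n$ is a global minimizer with probability tending to one, and Theorem~\ref{T1} supplies the rate.

We have not excluded local minimizers far from $V_0$, and we make no claim about the convergence of any algorithm. Like those of CZC, the results concern fixed $p$. An extension to growing $p$ would require tracking how the constants depend on the dimension.

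\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Assumptions~\ref{A1} and~\ref{A2} and the gap $\lambda_d>\lambda_{d+1}$ are in force. The word \emph{eventually} means ``on events whose probability tends to one.'' These events never depend on the comparison matrices $U$ and $K$. The letter $C$ denotes nonrandom constants that may change from line to line. Eventually $N/2\preceq N_n\preceq2N$, and then $V$ and $(V^TV)^{-1}$ are bounded uniformly over feasible $V$. We begin with three routine facts.

\medskip\noindent
(F1) A \emph{rotation} $U\mapsto UO$, with $O$ orthogonal, preserves feasibility, the span, the zero rows, $f$ and $\rho$. If $U$ and $V$ are feasible, then $\|V^TN_nU\|_{\op}\le1$. By the singular value decomposition, $U$ can therefore be rotated so that $V^TN_nU$ is symmetric with eigenvalues in $[0,1]$. We then call $U$ \emph{aligned} with $V$. In that case $H=U-V$ and $B=I_d-V^TN_nU$ satisfy
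\begin{equation}\label{align}
0\preceq B\preceq I_d,\qquad V^TN_nH=-B,\qquad H^TN_nH=2B .
\end{equation}

\noindent
(F2) The map $V\mapsto P_V$ is Lipschitz on any set where $V$ and $(V^TV)^{-1}$ are bounded. So eventually $D(U,V)\le C\|U-V\|$ whenever $U$ and $V$ are each feasible or equal to $V_0$. Conversely, let $V$ be feasible with $D(V,V_0)=O_p(n^{-1/2})$. Then $V=P_{V_0}V+(P_V-P_{V_0})V=V_0S+O_p(n^{-1/2})$ for a $d\times d$ matrix $S=O_p(1)$, and feasibility gives $S^TS=I_d+O_p(n^{-1/2})$. Thus $S$ is within $O_p(n^{-1/2})$ of an orthogonal matrix, and $V=V_0+O_p(n^{-1/2})$ after rotation.

\medskip\noindent
(F3) If $V_{(p-q)}=0$, then $\rho(V)-\rho(U)\le\sum_{j\le q}\theta_j\|v_j-u_j\|\le\sqrt q\,a_n\|U-V\|$ for every $U$.

\begin{lemma}\label{L1}
Let $V$ be feasible with $V=V_0+o_p(1)$, and let $R$ be given by (\ref{res}). Then $\|R\|\le C\|V-V_0\|+O_p(n^{-1/2})$. Moreover, there is a constant $c>0$ such that eventually, for all feasible $U$ aligned with $V$,
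\begin{equation}\label{curv}
f(U)-f(V)\ge c\|H\|^2-2\langle R,H\rangle,\qquad H=U-V .
\end{equation}
\end{lemma}

\begin{proof}
The matrix $R$ is a polynomial in $(M_n,N_n,V)$ that vanishes at $(M,N,V_0)$. This gives the first claim.

Subtracting $\lambda_{d+1}N_n$ from $M_n$, and $\lambda_{d+1}N$ from $M$, changes neither $R$ nor $f(U)-f(V)$. So we may assume $\lambda_{d+1}=0$ and $\lambda_d=\delta>0$. With $\Lambda_0=V_0^TMV_0$, the spectral decomposition of $G$ gives $\Lambda_0\succeq\delta I_d$ and $M\preceq NV_0\Lambda_0V_0^TN$. By continuity, eventually
\[
\Lambda\succeq(\delta/2)I_d,\qquad M_n\preceq N_nV\Lambda V^TN_n+\epsilon_nI_p,\qquad\text{where }\epsilon_n=o_p(1).
\]
Expand $f(V+H)$, substitute $M_nV=R+N_nV\Lambda$ and use (\ref{align}):
\begin{align*}
f(U)-f(V)+2\langle R,H\rangle
&=2\tr(\Lambda B)-\tr(H^TM_nH)\\
&\ge\tr\{\Lambda(2B-B^2)\}-\epsilon_n\|H\|^2\\
&\ge(\delta/2)\tr B-\epsilon_n\|H\|^2 .
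\end{align*}
The last step holds because $2B-B^2\succeq B\succeq0$. Finally, $\tr B=\tr(H^TN_nH)/2\ge\nu\|H\|^2/4$, where $\nu$ is the smallest eigenvalue of $N$. Take $c=\delta\nu/16$.
\end{proof}

\begin{lemma}\label{L2}
Let $V$ be a local minimizer of $Q$ on the feasible set, with residual $R$. For any $p\times d$ matrix $Z$, put $T=(V^TN_nZ+Z^TN_nV)/2$. Then
\begin{equation}\label{first}
2\langle R,Z\rangle\le\rho(V+Z)-\rho(V)+\|T\|\,\rho(V).
\end{equation}
\end{lemma}

\begin{proof}
For small $t>0$, the matrix $V_t=(V+tZ)S_t$ is feasible, where
\[
S_t=\{(V+tZ)^TN_n(V+tZ)\}^{-1/2}=I_d-tT+O(t^2).
\]
We have $V_t=V+t(Z-VT)+O(t^2)$. Also $\langle M_nV,VT\rangle=\tr(\Lambda T)=\langle N_nV\Lambda,Z\rangle$, since $\Lambda$ is symmetric. Hence
\[
f(V_t)=f(V)-2t\langle R,Z\rangle+O(t^2).
\]
Right multiplication by $S_t$ stretches each row by at most $\|S_t\|_{\op}$, and $\rho$ is convex. Hence
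\[
\rho(V_t)\le\{1+t\|T\|+O(t^2)\}\bigl[\rho(V)+t\{\rho(V+Z)-\rho(V)\}\bigr].
\]
Insert these into $Q(V_t)-Q(V)\ge0$, divide by $t$ and let $t\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The matrix $V=V_0(V_0^TN_nV_0)^{-1/2}$ is feasible, has $V_{(p-q)}=0$ and equals $V_0+O_p(n^{-1/2})$. Its residual is thus $O_p(n^{-1/2})$. Let $U$ be a global minimizer, aligned with $V$. By Lemma~\ref{L1}, the inequality $Q(U)\le Q(V)$ and (F3), eventually
\[
c\|H\|^2-2\|R\|\,\|H\|\le f(U)-f(V)\le\rho(V)-\rho(U)\le\sqrt q\,a_n\|H\| .
\]
So $\|H\|=O_p(n^{-1/2})$, and (F2) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Write $V=\tilde V_n$. By (F2) we may assume $V=V_0+O_p(n^{-1/2})$, and then $R=O_p(n^{-1/2})$ by Lemma~\ref{L1}.

(i) Nonzero rows of $V_0$ are eventually nonzero in $V$, because $V\pto V_0$. Let $W$ be $V$ with its first $q$ rows replaced by zeros. Then $W=o_p(1)$, and
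\[
\rho(V)=\rho(V-W)+\rho(W)\le Ca_n+\rho(W).
\]
Apply Lemma~\ref{L2} with $Z=-W$, for which $\|T\|\le C\|W\|$. This gives
\[
\rho(W)\le\{2\|R\|+Ca_n+C\rho(W)\}\,\|W\| .
\]
Eventually $C\|W\|\le1/2$, and so
\begin{equation}\label{sparse}
b_n\|W\|\le\rho(W)\le(4\|R\|+Ca_n)\,\|W\| .
\end{equation}
Since $4\|R\|+Ca_n=O_p(n^{-1/2})$ and $\sqrt n\,b_n\pto\infty$, this forces $W=0$ eventually.

(iii) It follows that $\rho(V)=o_p(1)$. Let $U$ be feasible and aligned with $V$, and apply Lemma~\ref{L2} with $Z=H=U-V$. By (\ref{align}), $T=-H^TN_nH/2$, so $\|T\|\le C\|H\|^2$. Combining (\ref{curv}) and (\ref{first}), we find that eventually, for all such $U$,
\begin{equation}\label{growth}
Q(U)-Q(V)\ge\{c-C\rho(V)\}\|H\|^2\ge(c/2)\|H\|^2 .
\end{equation}
Every feasible matrix has an aligned rotation, so (iii) follows.

(ii) Append $p-q$ zero rows to $\widehat V(K)$, and rotate the resulting feasible matrix $U$ to align it with $V$. By (i), $V_{(q)}$ eventually satisfies the constraint in the definition of $\widehat V(K)$. Hence $\Delta=V_{(q)}V_{(q)}^T-U_{(q)}U_{(q)}^T$ has $\langle K,\Delta\rangle\le0$, and
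\[
f(U)-f(V)=\langle M_{n(q)},\Delta\rangle\le\langle M_{n(q)}-K,\Delta\rangle\le C\|K-M_{n(q)}\|\,\|H\| .
\]
By (F3), $\rho(U)-\rho(V)\le\sqrt q\,a_n\|H\|$. Now (\ref{growth}) gives $\|H\|\le C(a_n+\|K-M_{n(q)}\|)$. Since deleting common zero rows does not change $D$, (F2) completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P1}]
We may take $E(x)=0$. Let $\Sigma=\var(x)$, and for each slice $J_h$ put
\[
m_h=E(x\mid y\in J_h),\qquad A_h=\var(x\mid y\in J_h)-\Sigma .
\]
We first recall the standard argument [Li (1991), Cook and Weisberg (1991)] showing that
\begin{equation}\label{pop}
\text{the last $p-q$ rows of $\Sigma^{-1}m_h$ and of $\Sigma^{-1}A_h$ vanish.}
\end{equation}
Let $\alpha$ be one of the last $p-q$ columns of $\Sigma^{-1}$. Then $\alpha^T\Sigma\eta=0$, so linearity gives $E(\alpha^Tx\mid\eta^Tx)=0$. Consequently, $E(xx^T\alpha\mid\eta^Tx)=\var(x\mid\eta^Tx)\alpha$. This vector is nonrandom, so it equals its mean $\Sigma\alpha$. Neither conditional expectation changes if we also condition on $y$. Averaging over $J_h$ gives $\alpha^Tm_h=0$ and $A_h\alpha=0$, which is (\ref{pop}).

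Let $\hat\pi_h$ be the sample proportion of slice $h$, and let $\hat m_h$ and $\hat A_h$ be the sample versions of $m_h$ and $A_h$, computed from the centered predictors. With $F_h=\hat A_h+\hat m_h\hat m_h^T$ and $L=\sum_h\hat\pi_h\hat m_h\hat m_h^T$, the kernels are
\begin{align*}
M_n^{\mathrm{SAVE}}&=\sum_h\hat\pi_h\hat A_h\Sigma_n^{-1}\hat A_h,\\
M_n^{\mathrm{DR}}&=2\sum_h\hat\pi_hF_h\Sigma_n^{-1}F_h+2L\Sigma_n^{-1}L+2\Bigl(\sum_h\hat\pi_h\hat m_h^T\Sigma_n^{-1}\hat m_h\Bigr)L .
\end{align*}
Each entry of $M_{n(q)}$ is a finite linear combination, with $O_p(1)$ coefficients, of terms $u^T\Sigma_n^{-1}w$. Here $u$ and $w$ are among the $\hat m_h$ and the columns of $\hat A_h$, $F_h$ and $L$. The same entry of $M_{n(O)}$ is the same combination of the terms $u_{(q)}^T(\Sigma_{n(q)})^{-1}w_{(q)}$.

Let $\Psi_n=O_p(1)$ be the Schur complement of $\Sigma_{n(q)}$ in $\Sigma_n$. The formula for a partitioned inverse gives
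\[
u^T\Sigma_n^{-1}w-u_{(q)}^T(\Sigma_{n(q)})^{-1}w_{(q)}
=\bigl\{(\Sigma_n^{-1}u)_{(p-q)}\bigr\}^T\,\Psi_n\,\bigl\{(\Sigma_n^{-1}w)_{(p-q)}\bigr\}.
\]
By (\ref{pop}) and root-$n$ consistency, both vectors in braces are $O_p(n^{-1/2})$. The difference is therefore $O_p(n^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Take $K=M_{n(O)}$ in Theorem~\ref{T2}(ii). The bound is $Ca_n$ for PCA, SIR and PFC, and $Ca_n+O_p(n^{-1})$ for SAVE and DR. In each case it is $o_p(n^{-1/2})$. The last assertion follows from the triangle inequality for $D$.
\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Absil, P.-A., Mahony, R. and Sepulchre, R. (2008). \emph{Optimization Algorithms on Matrix Manifolds}. Princeton Univ. Press.

Chen, X., Zou, C. and Cook, R. D. (2010). Coordinate-independent sparse sufficient dimension reduction and variable selection. \emph{Ann. Statist.} \textbf{38} 3696--3723. arXiv:1211.3215.

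Cook, R. D. (1998). \emph{Regression Graphics}. Wiley, New York.

Cook, R. D. (2004). Testing predictor contributions in sufficient dimension reduction. \emph{Ann. Statist.} \textbf{32} 1062--1092.

Cook, R. D. (2007). Fisher lecture: Dimension reduction in regression. \emph{Statist. Sci.} \textbf{22} 1--26.

Cook, R. D. and Weisberg, S. (1991). Discussion of ``Sliced inverse regression for dimension reduction.'' \emph{J. Amer. Statist. Assoc.} \textbf{86} 328--332.

Elsener, A. and van de Geer, S. (2019). Sharp oracle inequalities for stationary points of nonconvex penalized M-estimators. \emph{IEEE Trans. Inform. Theory} \textbf{65}. arXiv:1802.09733.

Fan, J. and Li, R. (2001). Variable selection via nonconcave penalized likelihood and its oracle properties. \emph{J. Amer. Statist. Assoc.} \textbf{96} 1348--1360.

Gu, Q., Wang, Z. and Liu, H. (2014). Sparse PCA with oracle property. \emph{Adv. Neural Inf. Process. Syst.} \textbf{27}. arXiv:2312.16793.

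Li, B. and Wang, S. (2007). On directional regression for dimension reduction. \emph{J. Amer. Statist. Assoc.} \textbf{102} 997--1008.

Li, K.-C. (1991). Sliced inverse regression for dimension reduction. \emph{J. Amer. Statist. Assoc.} \textbf{86} 316--327.

Li, L. (2007). Sparse sufficient dimension reduction. \emph{Biometrika} \textbf{94} 603--613.

Loh, P.-L. and Wainwright, M. J. (2015). Regularized M-estimators with nonconvexity: Statistical and algorithmic theory for local optima. \emph{J. Mach. Learn. Res.} \textbf{16} 559--616.

Manton, J. H. (2002). Optimization algorithms exploiting unitary constraints. \emph{IEEE Trans. Signal Process.} \textbf{50} 635--650.

Rapcs\'ak, T. (1997). \emph{Smooth Nonlinear Optimization in $\mathbb R^n$}. Kluwer, Dordrecht.

Vu, V. Q. and Lei, J. (2013). Minimax sparse principal subspace estimation in high dimensions. \emph{Ann. Statist.} \textbf{41} 2905--2947.

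Yu, Z., Dong, Y. and Zhu, L.-X. (2016). Trace pursuit: A general framework for model-free variable selection. \emph{J. Amer. Statist. Assoc.} \textbf{111} 813--821.

Zhu, G. and Su, Z. (2020). Envelope-based sparse partial least squares. \emph{Ann. Statist.} \textbf{48} 161--182.

Zou, C. and Chen, X. (2012). On the consistency of coordinate-independent sparse estimation with BIC. \emph{J. Multivariate Anal.} \textbf{112} 248--255.

\endgroup
\end{document}
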